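\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\oK}{\overline{K}}

\title{The box principle and discreteness of algebraic points on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Throughout, $X$ is a curve of genus $g\ge 2$ over a number field $K$, assumed
smooth, projective and geometrically connected. Its Jacobian $J$ carries the
N\'eron--Tate height $h_{NT}$, and each divisor $D_0$ of degree $1$ on
$X_{\oK}$ gives an embedding $\phi_{D_0}\colon x\mapsto [x-D_0]$ of the curve
in $J$. We give an elementary proof of the following theorem.

\begin{teo}\label{main}
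There are $\epsilon>0$ and $B$, depending only on $X$, such that for every $D_0$
$$
\#\{x\in X(\oK)\mid h_{NT}(\phi_{D_0}(x))\le\epsilon\}\le B .
$$
\end{teo}

Finiteness for a given $D_0$ is the conjecture of Bogomolov \cite{Bo}, first
proved by Ullmo \cite{Ul}. It contains Raynaud's theorem \cite{Ra} on torsion
points, which we do not use. The uniformity in $D_0$ is also known \cite{DP2},
and costs nothing extra here.

The earlier proofs follow three main routes. Ullmo, and Zhang \cite{Za2} for
subvarieties of any dimension, compare two limit measures furnished by the
equidistribution of small points \cite{SUZ}, which rests on the arithmetic
Hilbert--Samuel theorem. The second route bounds from below the
self-intersection of Zhang's admissible dualizing sheaf $\omega_a$, by
arithmetic intersection theory on powers of $X$ and a study of local invariants
at every place. It is due to Zhang \cite{Za1,Za3}, Cinkir \cite{Ci} and de Jong
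\cite{dJ}, and now yields strong explicit bounds, by work of Yu, Yuan and Zhou
\cite{YYZ} and of Wilms \cite{Wi}. Finally, David and Philippon \cite{DP1,DP2}
obtain lower bounds for the normalized heights of subvarieties by methods of
Diophantine approximation.

The proof below assumes only the basic properties of $h_{NT}$, the product
formula, the growth of theta functions and the Hilbert polynomial of a
projective surface. It involves no integral model, Arakelov theory, height of a
subvariety or equidistribution. Nor does it need arithmetic estimates for
derivatives, extrapolation, or any zero estimate beyond counting zeros on a
curve. We make no attempt to obtain good constants.

The closest earlier work is that of David and Philippon, and we claim no
novelty for the Diophantine approach or for the separate tools. In particular
they use the ``stretched'' embedding $z\mapsto(z,Mz)$. The idea of exploiting a
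degenerate map from a power of $X$ to $J$ is Ullmo's, and that of contracting
the diagonal by taking differences comes from \cite{Za2}; see \cite{CL} for an
account using $X-X$. Producing differences close to the origin by the box
principle is a familiar way of counting small points, as in Masser \cite{Ma}.
Asking an auxiliary function to have small Taylor coefficients, rather than
zeros, is a device of Waldschmidt \cite[\S3.2]{Wa}, and Lemma \ref{boxes} is a
crude form of the entropy estimates for analytic functions in \cite{KT}. What
we add is the observation that one such construction, along the diagonal of
$X(\CC)^2$ and without reference to small points, already proves the theorem.

As in \cite{Ul}, one gets a positivity statement in Arakelov theory. Suppose
that $X$ has semistable reduction over $K$. Zhang \cite[\S5]{Za1} proved that
$(\omega_{Ar},\omega_{Ar})_{Ar}\ge(\omega_a,\omega_a)_a\ge0$, where
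$\omega_{Ar}$ is the Arakelov dualizing sheaf of the minimal regular model. He
also proved that if $(\omega_a,\omega_a)_a=0$ and $(2g-2)D_0$ is canonical,
then the set in Theorem \ref{main} is infinite for every $\epsilon>0$. These
results, used nowhere else in this paper, combine with Theorem \ref{main} to
give:

\begin{teo}
If $X$ has semistable reduction over $K$, then
$$
(\omega_{Ar},\omega_{Ar})_{Ar}\ge(\omega_a,\omega_a)_a>0 .
$$
\end{teo}

Here is the plan for Theorem \ref{main}. We cut $X(\CC)$ into $O(q^2)$ cells of
diameter $O(1/q)$. Because $X-X$ is a surface, the box principle gives an
integer polynomial $F$, of some degree $D$ and with coefficients of size
$2^{O(D)}$, such that $F(x-y,q^3(x-y))$ is not identically zero but has norm at
most $2^{-q^4D}$ whenever $x$ and $y$ share a cell. In any finite set of
points, a proportion $\gg q^{-2}$ of the pairs share a cell. Averaging the
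product formula over pairs of small points therefore gives
$q^{-2}\cdot q^4=O(1)$, which is false for large $q$.

\section{Preliminaries on heights and holomorphic functions}

We fix inclusions $K\subset\oK\subset\CC$. The norm $|\cdot|$ of a vector is
the maximum norm. All logarithms are to base $2$, which only rescales the
heights.

\subsection{Heights, product formula}

Embed $J$ in $\PP^m_K$ by a symmetric very ample line bundle $L$, and let $h$
be the absolute logarithmic Weil height on $\PP^m(\oK)$. The N\'eron--Tate
heights of two symmetric ample line bundles are bounded by constant multiples
of each other, so we may take $h_{NT}$ to be that of $L$. It is a non-negative
quadratic form on $J(\oK)$, and $h-h_{NT}$ is bounded \cite[\S B.5]{HS}. Put
$c=2+2\sup|h-h_{NT}|$. Then for every integer $M\ge1$ and every $z\in J(\oK)$,
\begin{equation}\label{height}
h_{NT}(z)\le M^{-2}\quad\Longrightarrow\quad h(z)+h(Mz)\le c .
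\end{equation}

By a \emph{form of degree $D$} we mean a polynomial $F(U,V)$ with coefficients
in $\ZZ$ that is homogeneous of degree $D$ in each of $U=(U_0,\dots,U_m)$ and
$V=(V_0,\dots,V_m)$. If $P,Q\in\PP^m(\CC)$ have coordinate vectors $U,V$, we set
$$
\|F\|(P,Q)=\frac{|F(U,V)|}{|U|^D\,|V|^D}.
$$
Liouville's inequality takes the following shape.

\begin{lem}\label{liouville}
Let $K'$ be a number field, let $P,Q\in\PP^m(K')$, and let $F$ be a form of
degree $D$ that does not vanish at $(P,Q)$. Then
$$
\frac1{[K':\QQ]}\sum_{\sigma\colon K'\to\CC}\log\|F\|(\sigma P,\sigma Q)
\ge -D\,\bigl(h(P)+h(Q)\bigr).
$$
\end{lem}

\begin{proof}
Take coordinates $U,V$ in $K'$. Sum the numbers
$\log\bigl(|F(U,V)|_v\,|U|_v^{-D}|V|_v^{-D}\bigr)$ over all places $v$ of $K'$,
with the weights $[K'_v:\QQ_v]/[K':\QQ]$. By the product formula the result is
$-D(h(P)+h(Q))$. The terms at the finite places are $\le0$, since $F$ has
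integer coefficients.
\end{proof}

\subsection{Theta functions, boxes of holomorphic functions}

Write $J(\CC)=\CC^g/\Lambda$. By the Appell--Humbert theorem
\cite[\S\S2--3]{Mu}, the embedding in $\PP^m(\CC)$ is given by a holomorphic
map $\theta\colon\CC^g\to\CC^{m+1}\setminus\{0\}$ such that
$\log|\theta(\zeta)|-H(\zeta,\zeta)$ is $\Lambda$-periodic for some positive
definite Hermitian form $H$. This periodic function is continuous, hence
bounded. After multiplying $\theta$ by a constant, there is therefore a $c'$
such that
\begin{equation}\label{theta}
0\le\log|\theta(\zeta)|\le c'(1+|\zeta|^2)\qquad\text{for all }\zeta\in\CC^g .
\end{equation}

Let $\Delta_R=\{(u,w)\in\CC^2\mid |u|\le R,\ |w|\le R\}$.

\begin{lem}\label{boxes}
Let $n\ge5$ be an integer. The functions that are holomorphic near $\Delta_2$
and bounded by $2^n$ on $\Delta_2$ can be sorted into at most $2^{90n^3}$
boxes, so that two functions in the same box differ by at most $2^{-n}$ on
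$\Delta_1$.
\end{lem}

\begin{proof}
For such a function $\sum a_{ij}u^iw^j$, Cauchy's inequalities give
$|a_{ij}|\le2^{n-i-j}$. Sort the functions by the integer parts of the real and
imaginary parts of $2^{3n}a_{ij}$, for $0\le i,j<3n$. These are $18n^2$
integers, each taking at most $2^{4n+1}+1\le2^{5n}$ values, so there are at
most $2^{90n^3}$ boxes. On $\Delta_1$, two functions in the same box differ by
at most
$$
18n^2\,2^{-3n}+2\sum_{\max(i,j)\ge3n}2^{n-i-j}
\le 18n^2\,2^{-3n}+2^{4-2n},
$$
and this is at most $2^{-n}$ for $n\ge5$.
\end{proof}

\section{A form that is small near the diagonal of $X^2$}

For points $x,y$ of $X$ we write $x-y\in J$ for the class of the divisor
$(x)-(y)$. Given an integer $q\ge1$, put $M=q^3$ and consider the morphism,
defined over $K$,
$$
\Phi\colon X\times X\longrightarrow\PP^m\times\PP^m,\qquad
\Phi(x,y)=\bigl(x-y,\ M(x-y)\bigr).
$$
In this section we work over $\CC$, and heights play no part.

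\begin{prop}\label{form}
There are positive integers $r$ and $b$ with the following property. For every
integer $q\ge b$ there exist a partition of $X(\CC)$ into at most $rq^2$ sets,
called cells, and a form $F$ of some degree $D\ge1$, such that:

\smallskip
1) $F$ does not vanish identically on $\Phi(X\times X)$;

2) $\|F\|\le2^{bD}$ on $\PP^m(\CC)\times\PP^m(\CC)$;

3) $\|F\|(\Phi(x,y))\le2^{-q^4D}$ whenever $x$ and $y$ lie in the same cell.
\end{prop}

\begin{proof}
\emph{The cells.} Let $\Sigma\subset\CC$ be a closed square of side $1/2$
centred at $0$. By compactness there are holomorphic charts
$p_1,\dots,p_r\colon\{|w|<5\}\to X(\CC)$ such that the sets $p_k(\Sigma)$ cover
$X(\CC)$. We fix them independently of $q$. Cut $\Sigma$ into $q^2$ equal
squares, each of diameter less than $1/q$. Their $rq^2$ images cover $X(\CC)$,
and we obtain the cells by assigning each point to one image that contains it.
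Two points of the same cell can then be written
\begin{equation}\label{cell}
x=p_k(w+u/q),\qquad y=p_k(w),\qquad\text{with }(u,w)\in\Delta_1 .
\end{equation}

Lift $w\mapsto p_k(w)-p_k(0)\in J(\CC)$ to a holomorphic map
$\varphi_k\colon\{|w|<5\}\to\CC^g$. The point $p_k(w+u/q)-p_k(w)$ of $J(\CC)$
is represented by
$$
\zeta_k(u,w)=\varphi_k(w+u/q)-\varphi_k(w),
$$
and $\zeta_k$ is holomorphic near $\Delta_2$. Since $\varphi_k$ is Lipschitz on
$|w|\le4$, we have $|\zeta_k|\le C/q$, and so $|M\zeta_k|\le Cq^2$, on
$\Delta_2$, with $C$ independent of $q$. By (\ref{theta}) there is a positive
integer $a$, independent of $q$, such that for all $k$
\begin{equation}\label{growth}
1\le|\theta(\zeta_k)|\cdot|\theta(M\zeta_k)|\le2^{aq^4}
\qquad\text{on }\Delta_2 .
\end{equation}
We set $b=180\,r(a+1)^3+1$, and from now on $q\ge b$.

\medskip
\emph{The monomials.} The image $S=X-X$ of $X\times X$ in $J$ is an irreducible
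projective variety containing the curve $X-y\simeq X$, for any $y\in X(\CC)$.
If $S$ were equal to this curve, we would have $S-S=X-X=S$. Then $X$ would be
isomorphic to an algebraic group, contrary to $g\ge2$. Hence $S$ is a surface.

Embed $S$ in a projective space by $z\mapsto(z,Mz)$ followed by the Segre map.
The hyperplane bundle pulls back to $L\otimes[M]^*L\simeq L^{\otimes(1+M^2)}$,
because $L$ is symmetric \cite[\S6]{Mu}. So the image has degree
$d=(1+M^2)^2\deg_LS>q^{12}$. By the theory of the Hilbert polynomial
\cite[\S I.7]{Ha}, the part of degree $D$ of its homogeneous coordinate ring
has dimension $N=\frac12dD^2+O(D)$ as $D\to\infty$ with $q$ fixed. Fix $D$ so
large that
$$
\tfrac12q^{12}D^2<N\le2^D .
$$
This vector space is spanned by the monomials of bidegree $(D,D)$ in $(U,V)$.
Choose $N$ of them that form a basis. No non-trivial linear combination of
these vanishes identically on $\Phi(X\times X)$.

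\medskip
\emph{The box principle.} Put $n=(a+1)q^4D$. Consider the combinations $G$ of
the $N$ chosen monomials with integer coefficients in $[0,2^{(b-1)D})$. Their
number is
$$
2^{(b-1)DN}>2^{90r(a+1)^3q^{12}D^3}=\bigl(2^{90n^3}\bigr)^r .
$$
The coefficients of each $G$ have sum at most $N2^{(b-1)D}\le2^{bD}$. By
(\ref{growth}), the $r$ holomorphic functions
$$
G_k=G\bigl(\theta(\zeta_k),\theta(M\zeta_k)\bigr),\qquad k=1,\dots,r,
$$
are therefore bounded on $\Delta_2$ by $2^{bD+aq^4D}\le2^n$. Hence there are
two distinct combinations $G$ and $G'$ such that, for every $k$, the functions
$G_k$ and $G'_k$ lie in the same box of Lemma \ref{boxes}.

Let $F=G-G'$. It satisfies 1) by the choice of the monomials. It satisfies 2)
because it has at most $2^D$ terms, with coefficients of absolute value less
than $2^{(b-1)D}$. Finally, if $x$ and $y$ are as in (\ref{cell}), the lower
bound in (\ref{growth}) gives
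$$
\|F\|(\Phi(x,y))\le|G_k(u,w)-G'_k(u,w)|\le2^{-n}\le2^{-q^4D},
$$
which is 3).
\end{proof}

\section{Proof of Theorem \ref{main}}

The constants $c$, $r$ and $b$ do not depend on $q$. We can thus fix an integer
$q\ge b$ such that
\begin{equation}\label{choice}
q^2>2r\,[K:\QQ]\,(b+c).
\end{equation}
Let $M$, $\Phi$, the cells, $F$ and $D$ be those of Proposition \ref{form} for
this $q$.

\begin{lem}\label{zeros}
There is a constant $\kappa$ such that, for every finite set $E\subset X(\CC)$,
the form $F$ vanishes at $\Phi(x,y)$ for at most $\kappa\cdot\#E$ pairs
$(x,y)\in E^2$.
\end{lem}

\begin{proof}
By 1), $F$ defines a non-zero section of the line bundle
$\Phi^*{\mathcal O}(D,D)$ on $X\times X$. Its divisor contains only finitely
many of the curves $X\times\{y\}$, say $\kappa_1$. It meets each of the others
in at most $\kappa_2$ points, where $\kappa_2$ is the degree of the line bundle
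on $X\times\{y\}$, which does not depend on $y$. Take
$\kappa=\kappa_1+\kappa_2$.
\end{proof}

\begin{lem}\label{count}
Let $E\subset X(\oK)$ be a finite set such that $h_{NT}(x-y)\le M^{-2}$ for all
$x,y\in E$. Then $\#E\le2\kappa rq^2$.
\end{lem}

\begin{proof}
Suppose that $t=\#E>2\kappa rq^2$. Let $K'\subset\oK$ be a finite extension of
$K$ with $E\subset X(K')$, and let $W\subset E^2$ be the set of pairs $(x,y)$
such that $F$ does not vanish at $\Phi(x,y)$. For each embedding
$\sigma\colon K'\to\CC$, acting on projective coordinates, put
$$
T_\sigma=\frac1{Dt^2}\sum_{(x,y)\in W}\log\|F\|\bigl(\sigma\Phi(x,y)\bigr).
$$
As $\#W\le t^2$, Lemma \ref{liouville} and (\ref{height}) show that the mean of
the $T_\sigma$ is at least $-c$. Property 2) shows that $T_\sigma\le b$ for
every $\sigma$.

Now let $\sigma$ be the identity on $K$. Then $\sigma E\subset X(\CC)$ and
$\sigma\Phi(x,y)=\Phi(\sigma x,\sigma y)$. Let $t_i$ be the number of points of
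$\sigma E$ in the $i$-th cell. By the Cauchy--Schwarz inequality, the number of
pairs $(x,y)\in E^2$ for which $\sigma x$ and $\sigma y$ share a cell is
$$
\sum_it_i^2\ge\frac{t^2}{rq^2}.
$$
By Lemma \ref{zeros}, at most $\kappa t<t^2/(2rq^2)$ pairs lie outside $W$. So
3) applies to at least $t^2/(2rq^2)$ terms of $T_\sigma$. Using 2) for the
other terms, we get
$$
T_\sigma\le b-\frac{q^4}{2rq^2}=b-\frac{q^2}{2r}.
$$
The embeddings that are the identity on $K$ make up a proportion $1/[K:\QQ]$ of
all embeddings of $K'$. Taking the mean over all $\sigma$ gives
$$
-c\le b-\frac{q^2}{2r[K:\QQ]},
$$
which contradicts (\ref{choice}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\epsilon=1/(4M^2)$ and $B=2\kappa rq^2$; neither depends on $D_0$.
Suppose that $\phi_{D_0}(x)$ and $\phi_{D_0}(y)$ have N\'eron--Tate height at
most $\epsilon$. Their difference is $x-y$, so the parallelogram law gives
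$h_{NT}(x-y)\le4\epsilon=M^{-2}$. By Lemma \ref{count}, every finite subset of
the set in the theorem has at most $B$ elements, and hence so does the set
itself.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} F. A. Bogomolov, {\it Points of finite order on an abelian
variety}, Math. USSR Izv. {\bf 17} (1981), 55--72.

\bibitem{CL} A. Chambert-Loir, {\it Th\'eor\`emes d'\'equidistribution pour les
syst\`emes dynamiques d'origine arithm\'etique}, arXiv:0812.0944.

\bibitem{Ci} Z. Cinkir, {\it Zhang's conjecture and the effective Bogomolov
conjecture over function fields}, Invent. Math. {\bf 183} (2011), 517--562.

\bibitem{DP1} S. David and P. Philippon, {\it Minorations des hauteurs
normalis\'ees des sous-vari\'et\'es de vari\'et\'es ab\'eliennes}, in Number
Theory (Tiruchirapalli, 1996), Contemp. Math. {\bf 210} (1998), 333--364.

\bibitem{DP2} S. David and P. Philippon, {\it Minorations des hauteurs
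normalis\'ees des sous-vari\'et\'es de vari\'et\'es ab\'eliennes II}, Comment.
Math. Helv. {\bf 77} (2002), 639--700.

\bibitem{Ha} R. Hartshorne, {\it Algebraic Geometry}, Springer (1977).

\bibitem{HS} M. Hindry and J. H. Silverman, {\it Diophantine Geometry: An
Introduction}, Springer (2000).

\bibitem{dJ} R. de Jong, {\it N\'eron--Tate heights of cycles on Jacobians},
J. Algebraic Geom. {\bf 27} (2018), 339--381.

\bibitem{KT} A. N. Kolmogorov and V. M. Tikhomirov, {\it $\varepsilon$-entropy
and $\varepsilon$-capacity of sets in function spaces}, Uspekhi Mat. Nauk
{\bf 14} (1959), no.~2, 3--86.

\bibitem{Ma} D. W. Masser, {\it Counting points of small height on elliptic
curves}, Bull. Soc. Math. France {\bf 117} (1989), 247--265.

\bibitem{Mu} D. Mumford, {\it Abelian Varieties}, Oxford University Press
(1970).

\bibitem{Ra} M. Raynaud, {\it Courbes sur une vari\'et\'e ab\'elienne et points
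de torsion}, Invent. Math. {\bf 71} (1983), 207--233.

\bibitem{SUZ} L. Szpiro, E. Ullmo and S. Zhang, {\it \'Equir\'epartition des
petits points}, Invent. Math. {\bf 127} (1997), 337--347.

\bibitem{Ul} E. Ullmo, {\it Positivit\'e et discr\'etion des points
alg\'ebriques des courbes}, Ann. of Math. {\bf 147} (1998), 167--179.

\bibitem{Wa} M. Waldschmidt, {\it Auxiliary functions in transcendence proofs},
arXiv:0908.4024.

\bibitem{Wi} R. Wilms, {\it A uniform lower bound for the Zhang--Kawazumi
invariant and applications to the Bogomolov conjecture}, arXiv:2609.35736.

\bibitem{YYZ} J. Yu, X. Yuan and S. Zhou, {\it Quantitativity on the number of
rational points in the Mordell conjecture}, arXiv:2602.01820.

\bibitem{Za1} S. Zhang, {\it Admissible pairing on a curve}, Invent. Math.
{\bf 112} (1993), 171--193.

\bibitem{Za2} S. Zhang, {\it Equidistribution of small points on abelian
varieties}, Ann. of Math. {\bf 147} (1998), 159--165.

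\bibitem{Za3} S. Zhang, {\it Gross--Schoen cycles and dualising sheaves},
Invent. Math. {\bf 179} (2010), 1--73.

\end{thebibliography}
\end{document}
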